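# On the number of weight one forms in a Hida family

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

We show that a Hida family without complex multiplication can contain arbitrarily many classical forms of weight one, even when the prime $p$ and the residual representation are fixed. We also give an upper bound that our examples attain up to a factor independent of the level.

Fix an odd prime $p$ and an embedding $\overline{\mathbf Q}\to\overline{\mathbf Q}_p$. Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbf Q_p$, with residue field $\mathbf F$, and put $\Lambda=\mathcal O[[1+p\mathbf Z_p]]$. Inside Hida's ordinary cuspidal Hecke algebra of tame level $N$, consider the $\Lambda$-algebra generated by $U_p$ and the $T_\ell,\langle\ell\rangle$ for $\ell\nmid Np$. A *Hida family* $\mathbf I$ is its quotient by a minimal prime.

We take $\mathcal O$ so large that $\mathbf I$ remains a domain after every finite extension of $\mathcal O$, and we make such extensions freely. Thus all our families are geometrically irreducible. A *classical weight one point* is an $\mathcal O$-algebra map $\mathbf I\to\overline{\mathbf Q}_p$ giving the eigenvalues of a classical cusp form of weight one. Let $n(\mathbf I)$ be the number of these points.

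Let $K$ be a quadratic field of one of two kinds:

(I) $K$ is imaginary and $p$ is inert in $K$;

(R) $K$ is real and $p=\mathfrak p\mathfrak p'$ splits in $K$.

Let $\bar\chi:G_K\to\mathbf F^\times$ be a character unramified above $p$, with conjugate $\bar\chi^c$, and put $\bar\rho=\mathrm{Ind}_K^{\mathbf Q}\bar\chi$. We assume that $\bar\rho$ is odd, that $\bar\rho(\mathrm{Frob}_p)$ has distinct eigenvalues, and that $\eta=\bar\chi/\bar\chi^c$ has order greater than $2$. The first two conditions are automatic in case (I).

Put $\Sigma=\emptyset$ in case (I) and $\Sigma=\{\mathfrak p\}$ in case (R). Let $h$ be the degree, which is finite, of the maximal abelian pro-$p$ extension of $K$ unramified outside $\Sigma$.

**Theorem 1** *(a) Let $\mathbf I$ be a Hida family with residual representation $\bar\rho$ that has a classical weight one point. Let $t$ be the number of primes $\ell\ne p$ at which the image of inertia, in the Artin representation of that point, has order divisible by $p$. Then $t$ does not depend on the point, $\mathbf I$ has no complex multiplication, and*
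$$n(\mathbf I)\le 2^th.$$

*(b) For arbitrarily large $t$ there is such a family for which $n(\mathbf I)$ is a positive multiple of $2^t$. In case (I) it can be chosen so that $n(\mathbf I)$ equals the rank of $\mathbf I$ over $\Lambda$, all its points of weight one and trivial character at $p$ being classical.*

*(c) If $h=1$, the families constructed in (b) have $n(\mathbf I)=2^t$. They are normal rings, of the form*
$$\mathbf I\cong\mathcal O[[x,u_1,\dots,u_t]]\big/\big(u_i^2-x^2V_i-(\zeta_i-\zeta_i^{-1})^2\big)_{1\le i\le t},$$
*where the $V_i$ are units and $\zeta_i$ is a root of unity of order $p^i$.*

**Remarks.**

1. Ghate and Vatsal [GV] proved that $n(\mathbf I)$ is finite for a family without complex multiplication, and Stubley [St] gave another proof. Dimitrov and Ghate [DG] made this effective. Their bound is absolute when the projective residual image is $A_4$, $S_4$ or $A_5$. For representations induced from a real quadratic field it involves the class number, the fundamental unit and the primes dividing the level. As far as I know, it was open whether an absolute bound also holds in the dihedral case. Theorem 1 shows that it does not, and that there is not even a bound in terms of $p$ and $\bar\rho$.

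2. The theorem applies to every odd $p$. Take any $K$ of kind (I), and a character whose conductor is a single prime of degree one and whose restriction to inertia there has order greater than $2$. For an explicit example with $h=1$, take $p=5$ and a cubic class character of $\mathbf Q(\sqrt{-23})$.

3. The large count is not explained by Galois conjugation or twisting. We shall see that the projective Artin representations occurring in (b) cut out at least $2^{t-1}/h$ different number fields.

4. In (c) the special fibre of $\mathbf I$ has embedding dimension $t+1$. So the normalisation of a Hida family can be arbitrarily far from a power series ring.

5. We use no modularity lifting theorem. We do not treat the remaining dihedral cases, such as real fields in which $p$ is inert.

### 1.1 Sketch of proof

Let $q_1,\dots,q_t$ be primes inert in $K$ with $q_i\equiv-1\pmod{p^i}$. Twisting the Teichmüller lift of $\bar\chi$ by characters of $p$-power order gives weight one forms that are all congruent to $\bar\rho$, and in which a generator of inertia at $q_i$ has eigenvalues $\zeta_i^{\pm1}$. The two eigenvalues can be interchanged independently at each $q_i$. This gives $2^t$ congruent forms with the same supercuspidal types, and the problem is to force many of them into one family.

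Let $J$ be the ideal of $\mathbf I$ on whose zero set the Galois representation is induced from $K$. Its zeros are exactly the classical weight one points, and its number of generators is bounded by the dimension of a Selmer group. We choose the $q_i$ by Chebotarev's theorem so that this Selmer group is spanned by a class ramified at every $q_i$. Then $J=(x)$ is principal, and inertia at $q_i$ supplies elements $a_i,b_i\in\mathbf I$ with
$$a_ib_i=(\zeta_i-\zeta_i^{-1})^2,\qquad a_i-b_i\in x\mathbf I^\times .$$

View the family as a finite cover of the open $x$-disc. Its degree is $n(\mathbf I)$. As $|x|$ increases past $|\zeta_i-\zeta_i^{-1}|$, the sheets separate into two equal halves, according to which of $a_i,b_i$ is larger. These $t$ radii are distinct, so the degree can be halved $t$ times.

## 2 The proof

We write $G_\ell\supset I_\ell$ for decomposition and inertia groups. Let $\chi$ be the Teichmüller lift of $\bar\chi$, and $N_0$ the conductor of $\mathrm{Ind}\,\chi$.

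We use the following facts from [Hi], [Wi] and [Ca]. Every ordinary $p$-stabilised newform of weight one is a point of some Hida family ([Wi], Theorem 3). A family $\mathbf I$ is a complete local domain of dimension two, finite over $\Lambda$. Write $\mathfrak m$ for its maximal ideal. If its residual representation is $\bar\rho$, there is a continuous lift
$$\rho:G_{\mathbf Q}\to GL_2(\mathbf I),$$
unramified outside $Np$, with $\mathrm{tr}\,\rho(\mathrm{Frob}_\ell)=T_\ell$. Since $\bar\rho(\mathrm{Frob}_p)$ has distinct eigenvalues, there is a row vector $v$, nonzero mod $\mathfrak m$, with
$$v\rho(g)=\delta(g)v\qquad(g\in G_p),\tag{1}$$
where $\delta$ is unramified and $\delta(\mathrm{Frob}_p)=U_p$.

We have $\Lambda=\mathcal O[[w]]$, where $1+w$ topologically generates $\det\rho(I_p)$. The equation $w=0$ means weight one and trivial character at $p$. The ring $\mathbf I$ is topologically generated over $\mathcal O$ by the traces of $\rho$: they determine $\det\rho$, and $U_p$ is then obtained by Hensel's lemma. In case (R) we label the primes so that $U_p\equiv\bar\chi(\mathfrak p')$, and take $G_p$ to be a decomposition group at $\mathfrak p'$. The labelling does not affect $h$.

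For a finite set $Q$ of primes different from $p$, let $\Delta(Q)$ be the Galois group of the maximal abelian pro-$p$ extension of $K$ unramified outside $\Sigma$ and the primes above $Q$. The group $\mathcal O_K^\times\otimes\mathbf Z_p$ is trivial in case (I). In case (R) it embeds with finite index in the principal units at $\mathfrak p$. Class field theory therefore gives an exact sequence of finite groups
$$0\to\prod_{\mathfrak q\mid Q}(\mathcal O_K/\mathfrak q)^\times\otimes\mathbf Z_p\to\Delta(Q)\to\Delta(\emptyset)\to0,\tag{2}$$
in which the factors on the left are the inertia groups and $|\Delta(\emptyset)|=h$.

For the moment let $\mathbf I$ be any family with residual representation $\bar\rho$ and a classical weight one point $P$.

**Lemma 1** *For $\ell\ne p$ the group $\rho(I_\ell)$ is finite. Specialisation at $P$ is injective on it, and the eigenvalues of its elements are constants.*

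**Proof.** The kernel of $GL_2(\mathbf I)\to GL_2(\mathbf F)$ is pro-$p$, so $I_\ell\cap\ker\bar\rho$ acts through its quotient $\mathbf Z_p(1)$. Let $T$ be the image of a generator and $\Phi$ the image of a Frobenius element. From $\Phi T\Phi^{-1}=T^\ell$ we see that a power of $T$ is unipotent. If this power is not $1$, the eigenvalues of $\Phi$ have ratio $\ell$, so
$$\ell\,(\mathrm{tr}\,\Phi)^2=(1+\ell)^2\det\Phi.$$
This fails at $P$, where $\Phi$ has finite order. Hence $\rho(I_\ell)$ is finite. The eigenvalues of its elements are roots of unity, which we may assume lie in $\mathcal O$. They are unchanged by specialisation, and injectivity follows. ∎

Let $Q$ be the set of primes $\ell\neq p$ for which $p$ divides $|\rho(I_\ell)|$. By Lemma 1 we have $t=|Q|$, whichever point is used to define $t$.

Choose $g_0\in G_K$ with $\eta(g_0)\ne1$, and a basis in which $\rho(g_0)$ is diagonal and $\bar\rho|_{G_K}=\mathrm{diag}(\bar\chi,\bar\chi^c)$. Write $\rho=\rho_0+\rho_1$, where $\rho_0(g)$ is the diagonal part of $\rho(g)$ if $g\in G_K$ and the antidiagonal part otherwise. Let $J\subset\mathfrak m$ be the ideal generated by the entries of all the $\rho_1(g)$.

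**Lemma 2** *The ring $\mathbf I/J$ is a quotient of $\mathcal O[\Delta(Q)]$. Its $\overline{\mathbf Q}_p$-points are exactly the classical weight one points of $\mathbf I$.*

**Proof.** Modulo $J$ we have $\rho=\mathrm{Ind}(\chi\Psi)$ for a pro-$p$ character $\Psi$ of $G_K$, unramified outside $p$ and $Q$. In case (R), equation (1) shows that $\Psi$ is unramified at $\mathfrak p'$. In case (I), $v$ reduces to an eigenvector of the antidiagonal matrix $\bar\rho(\mathrm{Frob}_p)$, so both its coordinates are units. Modulo $J$ the group $I_p$ acts diagonally and fixes $v$, so it acts trivially. In both cases $\Psi$ factors through $\Delta(Q)$. Since $\mathbf I$ is generated by traces, the first assertion follows.

At a point of $\mathbf I/J$ the representation is odd, irreducible and induced from a character of finite order. It therefore comes from a theta series of weight one.

Conversely, consider a classical weight one point. Its projective image is a finite subgroup of $PGL_2(\overline{\mathbf Q}_p)$. This maps onto the projective image of $\bar\rho$, which is dihedral of order at least $6$, and the kernel is a $p$-group. The groups $A_4,S_4,A_5$ have no nontrivial normal subgroup of odd order. So the projective image is dihedral, its cyclic subgroup of index two corresponds to $K$, and the traces vanish outside $G_K$.

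Applying this to $g$ and $g_0g$ shows that $\rho(g)$ is antidiagonal at the point for every $g\notin G_K$. Every element of $G_K$ is a product of two such $g$. Hence $J$ vanishes at the point. ∎

We can now prove (a). Since $\mathbf I$ has dimension two, Lemma 2 gives $J\ne0$. If $\rho$ were induced from a quadratic field, that field would be $K$, because $\eta$ has order greater than $2$. The last paragraph of the proof would then give $J=0$. Thus $\mathbf I$ has no complex multiplication.

A classical weight one point is determined by a character $\psi$ of $\Delta(Q)$. For $\ell\in Q$, Lemma 1 shows that the unordered pair $\{\chi\psi,\chi^c\psi^c\}$ of characters of $I_\ell\cap G_K$ is independent of the point. So there are at most two possibilities for the restriction of $\psi$ to the inertia groups above $\ell$. By (2) there are at most $2^th$ points, which proves (a).

For (b) we must choose $Q$. Let $W$ be the space of antidiagonal matrices over $\mathbf F$, on which $G_{\mathbf Q}$ acts by conjugation through $\bar\rho$. Then $W\cong\mathrm{Ind}\,\eta$ is absolutely irreducible, self-dual and unramified at $p$.

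At a prime that is inert in $K$ and does not divide $N_0$, the matrix $\bar\Phi=\bar\rho(\mathrm{Frob})$ is antidiagonal. Locally $W=W^+\oplus W^-$, with Frobenius acting by $\pm1$ on
$$W^+=\mathbf F\,\bar\Phi,\qquad W^-=\mathbf F\,\mathrm{diag}(1,-1)\bar\Phi .$$
Up to a scalar, projection to $W^+$ is $X\mapsto\mathrm{tr}(X\bar\Phi)$.

Call such a prime $q$ *auxiliary* if $q\equiv-1\pmod p$. Then $H^1(G_q,W^+)$ and $H^1(G_q,W^-)$ are lines. The first is the unramified subspace of $H^1(G_q,W)$. For a global class $\kappa$, write $e_q(\kappa)$ and $\lambda_q(\kappa)$ for its components in the first and second line. In case (I), also let $\lambda_p(\kappa)$ be the restriction to $I_p$ of the $W^+$-component of $\kappa|_{G_p}$. This defines a nonzero linear form on $H^1(G_p,W)$.

For a finite set $Q$ of auxiliary primes, let $\mathrm{Sel}(Q)\subset H^1(G_{\mathbf Q},W)$ consist of the classes $\kappa$ such that:

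1. $\kappa$ is unramified outside $Q\cup\{p\}$;
2. $e_q(\kappa)=0$ for all $q\in Q$;
3. in case (R), the upper right entry of $\kappa$ is a coboundary on $G_p$.

Put $Q'=Q\cup\{p\}$ in case (I) and $Q'=Q$ in case (R). The construction rests on the following lemma.

**Lemma 3** *There are arbitrarily large sets $Q=\{q_1,\dots,q_t\}$ of auxiliary primes, with $q_i\equiv-1\pmod{p^i}$, such that $\mathrm{Sel}(Q)$ is spanned by a single class $\kappa$ with $\lambda_r(\kappa)\ne0$ for all $r\in Q'$.*

**Proof.** Let $k\subset\mathbf F$ be the field generated by the traces of $W$. Let $W_0$ be a model of $W$ over $k$, and $W_0^*\cong W_0(1)$ its Tate dual. Both are simple $\mathbf F_p[G_{\mathbf Q}]$-modules with endomorphism ring $k$. They are not isomorphic, since only the second is ramified at $p$. The lines $W^\pm$ and the forms $e_q,\lambda_r$ are defined over $k$.

*Step 1: a supply of primes.* Let $S$ be a finite set of places containing those dividing $pN_0\infty$. Put $H=H^1(G_{\mathbf Q,S},W_0)$ and $H^*=H^1(G_{\mathbf Q,S},W_0^*)$. Let $n\geq1$, and let $e,e^*$ be any $k$-linear forms on $H,H^*$. We claim that there is an auxiliary prime $q\notin S$, with $q\equiv-1\pmod{p^n}$, for which the restriction maps
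$$H\to H^1_{\rm ur}(G_q,W_0),\qquad H^*\to H^1_{\rm ur}(G_q,W_0^*)$$
become $e,e^*$ under suitable identifications of the targets with $k$.

Let $L$ be the field cut out by $W$ and $\mu_{p^n}$. Then $\mathrm{Gal}(L/\mathbf Q)=D\times(\mathbf Z/p^n)^\times$, where $D$ has order prime to $p$ and has no invariants on $W_0$ or $W_0^*$. So restriction to $G_L$ is injective on $H$ and $H^*$. The evaluation map
$$G_L\to\mathrm{Hom}_k(H,W_0)\times\mathrm{Hom}_k(H^*,W_0^*)$$
is therefore onto. Indeed, by the properties of $W_0$ and $W_0^*$ noted above, a proper submodule of the target is killed by a nonzero element of $H$ or of $H^*$.

Choose $\phi\notin G_K$ acting by inversion on $\mu_{p^n}$. The coinvariants of $\phi$ in $W_0$ and $W_0^*$ are lines. As $g$ runs through $G_L$, evaluation at $g\phi$ with values in these lines gives every pair of linear forms. The claim follows from Chebotarev's theorem.

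*Step 2: classes with prescribed restrictions.* Given $y=(y_r)\in\bigoplus_{r\in S}H^1(G_r,W_0)$, apply Step 1 with $e^*=\sum_r\langle y_r,\cdot\rangle$ and any $e$. By local duality, some nonzero element of $H^1(G_q,W_0)/H^1_{\rm ur}$ pairs with $H^*$ as $-e^*$. Poitou–Tate duality ([MR], Theorem 2.3.4) then gives a global class $\theta$ that is unramified outside $S\cup\{q\}$, is ramified at $q$, and restricts to $y$ on $S$.

In the next two steps $S$ consists of $Q$ and the places dividing $pN_0\infty$. We take $n=|Q|+2$, which ensures the required congruences on the new primes.

*Step 3: reduction to a line.* By the Greenberg–Wiles formula ([DDT], §2.3), the dimension of $\mathrm{Sel}(Q)$ exceeds that of the dual Selmer group by
$$\sum_r\big(\dim\mathcal L_r-\dim H^0(G_r,W)\big),$$
where $\mathcal L_r$ is the local condition at $r$. Only $p$ and $\infty$ contribute. In case (I) they give $3-1$ and $0-1$. In case (R) they give $1-0$ and $0-0$, since $\eta$ is nontrivial on $G_p$ and complex conjugation acts on $W$ by $-1$. So the excess is $1$.

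If $\dim\mathrm{Sel}(Q)>1$, use Step 1 to find $q$ at which some Selmer class and some dual Selmer class both have nonzero restriction. By global reciprocity, every class in $\mathrm{Sel}(Q\cup\{q\})$ is unramified at $q$. This group is therefore the kernel of $e_q$ on $\mathrm{Sel}(Q)$, and its dimension is smaller by one. Starting from the empty set, we reach a set $Q$ with $\mathrm{Sel}(Q)=\mathbf F\kappa$ a line.

*Step 4: enlarging $Q$.* Suppose $\mathrm{Sel}(Q)=\mathbf F\kappa$ is a line, and put $Z=\{r\in Q':\lambda_r(\kappa)=0\}$. For $r\in Z$ choose $y_r\in\mathcal L_r$, defined over $k$, with $\lambda_r(y_r)\neq0$. Put $y_r=0$ at the other places of $S$.

Call a pair $(q,\theta)$ *admissible* if:

- $q\notin S$ is auxiliary, $q\equiv-1\pmod{p^n}$ and $e_q(\kappa)\ne0$;
- $\theta\in H^1(G_{\mathbf Q},W_0)$ is unramified outside $S\cup\{q\}$, is ramified at $q$, and restricts to $y$ on $S$.

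Such pairs exist by Step 2. For any of them, $\mathrm{Sel}(Q\cup\{q\})$ lies in the span of $\kappa$ and $\theta$: subtracting a multiple of $\theta$ removes the ramification at $q$ and leaves an element of $\mathrm{Sel}(Q)$.

If some admissible pair has $e_q(\theta)\neq0$, then $\mathrm{Sel}(Q\cup\{q\})$ is spanned by
$$\kappa-\frac{e_q(\kappa)}{e_q(\theta)}\,\theta .$$
On this class $\lambda_r$ is nonzero for every $r\in Q'\cup\{q\}$, because exactly one of the two terms contributes.

Otherwise $e_q(\theta)=0$ for every admissible pair. Fix one, say $(q,\theta)$. Choose a $k$-linear form $e$ on $H^1(G_{\mathbf Q,S\cup\{q\}},W_0)$ whose $\mathbf F$-linear extension is nonzero on both $\kappa$ and $\theta$. This is possible because a vector space is not a union of two proper subspaces. Choose $0\ne z\in H^1_{\rm ur}(G_q,W_0)$ and put
$$\alpha=e(\kappa)/e(\theta),\qquad\alpha'=e_q(\kappa)/z .$$
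Replacing $z$ by $-z$ if necessary, we may assume $\alpha+\alpha'\ne0$.

Apply Step 2 to $S\cup\{q\}$, the form $e$ and the local classes $(y,z)$. We obtain a prime $q'$ and a class $\theta'$. Since $z$ is unramified, $(q',\theta')$ is admissible, and so $e_{q'}(\theta')=0$. As before, $\mathrm{Sel}(Q\cup\{q,q'\})$ lies in the span of $\kappa,\theta,\theta'$. The conditions at $q$ and $q'$ show that it is spanned by
$$\kappa-\alpha\theta-\alpha'\theta' .$$
Since $\alpha$, $\alpha'$ and $\alpha+\alpha'$ are nonzero, $\lambda_r$ is nonzero on this class for every $r\in Q'\cup\{q,q'\}$.

In either case we have found a strictly larger set with the required property. Repeating Step 4 proves the lemma. ∎

Fix $Q$ as in Lemma 3. Let $\sigma_i\in I_{q_i}$ generate the tame quotient. By (2) there is a character $\psi$ of $\Delta(Q)$ such that $\zeta_i=\psi(\sigma_i)$ has order $p^i$. The theta series of $\chi\psi$ is a newform of weight one and tame level $N_0(q_1\cdots q_t)^2$. Take an ordinary $p$-stabilisation, with $U_p=\chi\psi(\mathfrak p')$ in case (R), and let $\mathbf I$ be any Hida family through it.

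By Lemma 1, $\rho(I_\ell)$ has order prime to $p$ for $\ell\notin Q\cup\{p\}$. The group $\rho(I_{q_i})$ is generated by $\rho(\sigma_i)$, whose eigenvalues are $\zeta_i^{\pm1}$. So our two uses of the letter $Q$ agree. Put $c_i=(\zeta_i-\zeta_i^{-1})^2$, and note that
$$0<|c_1|<\dots<|c_t|<1 .$$

**Proposition 1** *The ideal $J$ is principal. After enlarging $\mathcal O$, there are elements $u_i\in\mathfrak m$ and generators $x_i$ of $J$ with $u_i^2-x_i^2=c_i$. In case (I), $w$ generates $J$.*

**Proof.** We have $\rho_1(gg')=\rho_1(g)\rho_0(g')+\rho_0(g)\rho_1(g')$. Hence
$$\kappa(g)=\rho_1(g)\bar\rho(g)^{-1}\bmod\mathfrak mJ$$
is a cocycle with values in $W\otimes J/\mathfrak mJ$. Each linear form $l$ on $J/\mathfrak mJ$ gives a cocycle $\kappa_l$ with values in $W$.

If $\kappa_l$ is a coboundary then it is zero, because $\kappa_l(g_0)=0$ and $g_0$ fixes no nonzero vector of $W$. Then $l=0$ by the definition of $J$. So the dual of $J/\mathfrak mJ$ embeds in $H^1(G_{\mathbf Q},W)$. We check that it lands in $\mathrm{Sel}(Q)$.

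For $\ell\notin Q\cup\{p\}$, the restriction of $\kappa_l$ to $I_\ell$ factors through a group of order prime to $p$. This gives condition 1.

At $q_i$ put
$$A_i=\rho(\sigma_i)-\rho(\sigma_i)^{-1}=\begin{pmatrix}u_i&\beta_i\\ \gamma_i&-u_i\end{pmatrix}.$$
By the Cayley–Hamilton theorem,
$$2\rho(\sigma_i)=\zeta_i+\zeta_i^{-1}+A_i,\qquad u_i^2+\beta_i\gamma_i=c_i.\tag{3}$$
A Frobenius element $\phi$ at $q_i$ inverts $\rho(\sigma_i)$, so $\rho(\phi)$ anticommutes with $A_i$. As $A_i$ is invertible over the fraction field, $\mathrm{tr}\,\rho(\phi)=0$. But $\mathrm{tr}\,\rho(\phi)=\mathrm{tr}\,\rho_1(\phi)$, and this reduces to $\mathrm{tr}(\kappa(\phi)\bar\rho(\phi))$ modulo $\mathfrak mJ$. This gives condition 2.

In case (R) we may write $v=(1,v_2)$ in (1). Modulo $J$ the group $G_p$ acts diagonally through residually distinct characters, so $v_2\in J$. The second coordinate of (1) shows that the upper right entry of $\kappa(g)$ is $v_2(\eta(g)-1)$ for $g\in G_p$. This gives condition 3.

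Since $J\ne0$ and $\mathrm{Sel}(Q)$ is a line, $J/\mathfrak mJ$ is a line. Thus $J$ is principal, and we may regard $\kappa$ as the class of Lemma 3. Then $\kappa(\sigma_i)$ is a nonzero element of $W^-$, so both its entries are nonzero. By (3), $\beta_i$ and $\gamma_i$ both generate $J$. After an unramified quadratic extension of $\mathcal O$, the unit $-\gamma_i/\beta_i$ is a square. Hence $-\beta_i\gamma_i=x_i^2$ for a generator $x_i$ of $J$, and $u_i^2-x_i^2=c_i$.

Finally, suppose we are in case (I). For $g\in I_p$, the proof of Lemma 2 gives $\rho(g)=1+X$ with $X\in M_2(J)$. We compute modulo $\mathfrak mJ$. The matrix $\bar\Phi=\bar\rho(\mathrm{Frob}_p)$ has eigenvalues $\pm\bar U_p$, so the rows of $\bar U_p+\bar\Phi$ are multiples of $\bar v$. Equation (1) gives $(\bar U_p+\bar\Phi)X=0$. Taking traces,
$$\det\rho(g)-1=\mathrm{tr}\,X=-\bar U_p^{-1}\,\mathrm{tr}(\kappa(g)\bar\Phi).$$
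The right side is nonzero for some $g$, since $\lambda_p(\kappa)\neq0$. So $w$ generates $J$. ∎

Let $x$ generate $J$, taking $x=w$ in case (I). As $\mathbf I/(x)$ is finite over $\mathcal O$, the ring $\mathbf I$ is finite over $\mathcal O[[x]]$. It contains $\mathcal O[[x]]$ because it has dimension two. Let $d$ be its rank.

The module $\mathbf I[1/p]$ is free of rank $d$ over the principal ideal domain $\mathcal O[[x]][1/p]$. By Lemma 2 its quotient by $x$ is étale, and the points of this quotient are the classical weight one points. Therefore
$$n(\mathbf I)=d .$$

The elements $a_i=u_i+x_i$ and $b_i=u_i-x_i$ satisfy
$$a_ib_i=c_i,\qquad a_i-b_i\in x\mathbf I^\times.\tag{4}$$

**Lemma 4** *The rank $d$ is divisible by $2^t$.*

**Proof.** The rigid analytic generic fibre $Y$ of $\mathbf I$ is finite and flat of degree $d$ over the disc $|x|<1$. Put $r_0=0$ and $r_i=|c_i|^{1/2}$, and let $C_i$ be the annulus $r_i<|x|<1$.

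Units of $\mathbf I$ have absolute value $1$ on $Y$. So (4) shows that at any point of $Y$:

(i) if $|x|<r_i$, then $|a_i|=|b_i|=r_i$;

(ii) if $|x|>r_i$, then one of $|a_i|,|b_i|$ equals $|x|$ and the other equals $r_i^2/|x|$.

For $s\in\{+,-\}^i$, let $Y_s$ be the part of $Y$ over $C_i$ on which, for every $j\le i$, we have $|a_j|>|b_j|$ if $s_j=+$ and $|a_j|<|b_j|$ if $s_j=-$. Over $C_i$ the function $a_j/b_j$ never has absolute value $1$. So over any closed subannulus the two Laurent domains $|a_j/b_j|\le1$ and $|a_j/b_j|\ge1$ are disjoint and cover the preimage. Hence $Y_s$ is open and closed in the preimage of $C_i$. It is thus finite and flat over $C_i$, of some degree $d_s$. We have
$$d_\emptyset=d,\qquad d_s=d_{(s,+)}+d_{(s,-)}.$$

Let $i<t$, and let $f$ be the norm of $a_{i+1}$ from $Y_s$ to $C_i$. It is an analytic function without zeros on an annulus, so $|f|=B|x|^m$ for a constant $B$ and an integer $m$. For $r_i<|x|<r_{i+1}$, property (i) gives $|f|=r_{i+1}^{d_s}$. Hence $m=0$. For $|x|>r_{i+1}$, property (ii) gives
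$$|f|=|x|^{\,d_{(s,+)}-d_{(s,-)}}\;r_{i+1}^{\,2d_{(s,-)}} .$$
Therefore $d_{(s,+)}=d_{(s,-)}=d_s/2$. By induction, $d=2^td_s$ for every $s\in\{+,-\}^t$. ∎

This proves (b).

**Remark.** Each classical weight one point of $\mathbf I$ corresponds to a character $\psi'$ with $\psi'(\sigma_i)=\zeta_i^{\epsilon_i}$, where $\epsilon_i=\pm1$. At most $h$ points share a sign vector $\epsilon$. The field cut out by the projective representation determines the kernel of $\psi'/\psi'^c$, and hence this character up to a power prime to $p$. Its value at $\sigma_i$ is $\zeta_i^{2\epsilon_i}$, so the field determines $\epsilon$ up to an overall sign. This proves the assertion of Remark 3.

It remains to prove (c). Suppose $h=1$. Then (a) and (b) give $d=n(\mathbf I)=2^t$. By (2) the $\sigma_i$ generate $\Delta(Q)$, so by Lemma 2 and (3) the $u_i$ generate $\mathbf I/(x)$ over $\mathcal O$. We obtain a surjection
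$$R=\mathcal O[[x,u_1,\dots,u_t]]/(f_1,\dots,f_t)\to\mathbf I,\qquad f_i=u_i^2-x^2V_i-c_i,$$
where $V_i$ lifts the unit $(x_i/x)^2$. As an $\mathcal O[[x]]$-module, $R$ has $2^t$ generators, while $\mathbf I$ has rank $2^t$. So the surjection is an isomorphism.

Thus $\mathbf I$ is a complete intersection of dimension two. By Serre's criterion it is normal if it is regular at every prime of dimension one. For this it suffices that the Jacobian matrix of the $f_i$ has rank $t$ there ([Ma], Theorem 30.4). Such a prime defines a point with values in a local field, of characteristic $0$ or $p$. The entries of row $i$ are
$$\partial f_i/\partial u_j=2u_i\delta_{ij}-x^2\,\partial V_i/\partial u_j,\qquad \partial f_i/\partial x=-2xV_i-x^2\,\partial V_i/\partial x .$$

The values $u_i$ and $x$ are not both zero. Otherwise $c_i$ would vanish, hence so would $p$ and all the $u_j$, and the prime would be maximal. Divide row $i$ by the larger of $u_i$ and $x$, and reduce to the residue field.

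If $|u_i|\ge|x|$, the $u$-part of the row becomes a nonzero multiple of the $i$-th basis vector. If $|u_i|<|x|$, the $u$-part becomes zero and the $x$-entry is nonzero. The second alternative forces $|c_i|=|x|^2\ne0$, so it occurs for at most one $i$. The rows are therefore independent. This completes the proof of Theorem 1.

## 3 Acknowledgements

Several ideas used above are due to others. Lemma 1 is a form of the constancy of local types in a Hida family, for which see Dimitrov [D]. The locus where a deformation remains induced was studied by Cho and Vatsal [CV], and the geometry at individual weight one points by Bellaïche and Dimitrov [BD].

Step 3 of Lemma 3 follows Ramakrishna [Ra], with a local condition analogous to the transverse condition of Mazur and Rubin [MR]. The device in Step 4, of adding two primes when one cannot be controlled, is adapted from Khare, Larsen and Ramakrishna [KLR]. Equations of the form $ab=c$ describe local deformation rings of cuspidal type at primes $q\equiv-1\pmod p$ in the work of Shotton [Sh].
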